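\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\osc}{osc}

\title[A Young regime for time-dependent conductances]{A Young regime for random walks among time-dependent conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the heat equation of a lazy random walk among time-dependent conductances,
\[
\pi_t(x)\,u_t(x)=\sum_y c_t(x,y)\,u_{t+1}(y),\qquad \pi_t(x)=\sum_y c_t(x,y),
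\]
on a graph with regular volume growth and a Poincar\'e inequality. We prove the parabolic Harnack inequality and two-sided Gaussian bounds whenever $t\mapsto\pi_t\in\ell^\infty$ has bounded $p$-variation on dyadic time intervals for some $p<2$. The individual conductances need no regularity in time. Both conclusions fail for $p=2$, in an example whose total variation diverges as slowly as one likes. This answers a question of Dembo, Huang and Zheng on the threshold for Gaussian bounds. We also obtain the discrete-time Harnack inequality for non-decreasing $\pi_t$, which they left open.

The proof adapts an idea of Bechtold and Wichmann from monotone SPDEs. Testing the equation with increments yields half a time derivative, and this is enough to control the motion of $\pi_t$ by Young integration.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Delmotte \cite{Del}, a lazy and uniformly elliptic random walk on a weighted graph satisfies two-sided Gaussian bounds exactly when the graph has the volume doubling property and a Poincar\'e inequality. Both are also equivalent to the parabolic Harnack inequality.

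Suppose now that the conductances $c_t(x,y)$ depend on time, so that the step at time $t$ is taken with the kernel
\[
K_t(x,y)=\frac{c_t(x,y)}{\pi_t(x)},\qquad \pi_t(x)=\sum_y c_t(x,y).
\]
If $\pi_t$ is constant in time, all these kernels share a reversing measure, and the classical methods apply however rough $c_t$ is; see \cite{GOS,DD} for continuous time. Once $\pi_t$ moves, the situation is different. A walk on $\Z$ with conductances between two positive constants can then be ballistic \cite{ABGK,HK}.

Dembo, Huang and Zheng \cite{DHZ} measured the motion of $\pi_t$ by its total variation
\begin{equation}\label{eq:a}
a_t=\sum_{r<t}\norm{\log\pi_{r+1}-\log\pi_r}_\infty .
\end{equation}
They obtained Gaussian estimates if $\sup_t(a_{2t+1}-a_t)<\infty$, which forces $a_t=O(\log t)$. They also showed that such estimates can fail if $a_t=O(t^{1/2+\iota})$ with $\iota>0$ \cite[Propositions 1.11 and 1.13]{DHZ}. Between these two statements they pose the following problem.

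\begin{question}\label{q:threshold}
What is the sharp threshold on the motion of $\pi_t$ for Gaussian bounds? In particular, is $a_t=O(t^{1/2})$ sufficient?
\end{question}

Theorems~\ref{thm:gauss} and~\ref{thm:sharp} answer this. No unbounded growth rate of $a_t$ is sufficient. The threshold lies on the scale of $p$-variation, and the admissible exponents are exactly $p<2$.

In discrete time the lower bounds of \cite{DHZ} are conditional, because the Harnack inequality is proved there only in continuous time. The obstacle is the time derivative of $\log u$, whose discrete substitute they describe as a well known open challenge.

\begin{question}\label{q:harnack}
Does the parabolic Harnack inequality hold in discrete time, in the settings of \cite[Theorem 1.8 and Proposition 1.11]{DHZ}?
\end{question}

Theorem~\ref{thm:harnack} shows that it does.

\subsection{Walks and diffusions with a moving reference measure}
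Saloff-Coste and Z\'u\~niga \cite{SZ} developed Nash inequalities for time-inhomogeneous finite chains, under a stability hypothesis on the evolving distributions. For non-decreasing $\pi_t$, on-diagonal upper bounds were obtained through evolving sets in \cite{DHMP}, and off-diagonal bounds in \cite{DHZ}. Recurrence and transience in monotone environments were settled recently by Li and Park \cite{LP}; see also \cite{Mou}. These results rely on monotonicity, on bounded variation, or on stability as an assumption.

The continuum analogue of our equation is $\varrho(t,x)\partial_tu=\operatorname{div}(A\nabla u)$. Chen and Safonov \cite{CS} used homogenization to show that the Harnack inequality fails for bounded measurable $\varrho$ and $A$, already in one space dimension.

\subsection{Young regimes and half a time derivative}
Young \cite{You} showed that $\int f\,\mathrm dg$ is controlled by the $p$-variation of $f$ and the $q$-variation of $g$ if $1/p+1/q>1$. Bechtold and Wichmann \cite{BW} used integrals of this kind to solve locally monotone evolution equations with drivers of H\"older regularity above $1/2$. Their energy inequality contains a Young integral and does not close. Testing the equation with its own time increments gives a second estimate, for half a time derivative, which does not close either. Together the two estimates do.

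We take this scheme from \cite{BW}. In our problem the rough signal is the coefficient of the time derivative. We work with $2$-variation instead of Besov norms, which allows jumps. We also need the estimate for subsolutions, since it feeds into De Giorgi's method.

\subsection{Structure of the paper}
Section~\ref{sec:main} contains the assumptions, the main results and an outline of the proofs. Section~\ref{sec:aux} collects Young's inequality and two auxiliary estimates. The energy estimate is proved in Section~\ref{sec:energy}. The Harnack inequality and the Gaussian bounds follow in Sections~\ref{sec:harnack} and~\ref{sec:gauss}. The counterexample is built in Section~\ref{sec:sharp}, and Section~\ref{sec:examples} gives examples.

\section{Setup and main results}\label{sec:main}

Let $(V,E)$ be an infinite, connected, locally finite graph with distance $d$ and closed balls $B(x,r)$. Times are non-negative integers, and $[s,t]$ denotes an interval of integers. We write $\norm\cdot_q$ for the $\ell^q$-norm with respect to counting measure, $\norm\cdot=\norm\cdot_2$, and $(f,g)=\sum_xf(x)g(x)$. For $U\subset V$ let
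\[
\E_U(f)=\sum_{\{x,y\}\in E,\ x,y\in U}\abs{f(x)-f(y)}^2,\qquad \E=\E_V.
\]
The $p$-variation of a sequence $(f_r)$ in a normed space is
\[
[f]_{p;[s,t]}=\sup_{s=r_0<\dots<r_m=t}\Big(\sum_l\norm{f_{r_{l+1}}-f_{r_l}}^p\Big)^{1/p}.
\]
Under concatenation of intervals it is subadditive, and its $p$-th power is superadditive. For $\pi$ it is always taken in $\ell^\infty$. Constants $c,C>0$ depend only on the constants in the assumptions below, unless indicated otherwise.

\subsection{Assumptions}

\begin{assumption}[Geometry]\label{ass:geo}
There is $C_0$ such that, for all $x,y\in V$, $r\ge0$ and $f:V\to\mathbb R$,
\[
\abs{B(x,2r)}\le C_0\abs{B(y,r)},\qquad 
\min_{a\in\mathbb R}\sum_{B(x,r)}\abs{f-a}^2\le C_0r^2\E_{B(x,2r)}(f).
\]
\end{assumption}

Fix a vertex $o$ and put $v(r)=\abs{B(o,r)}$. The degrees are bounded, and there is $D$ with $v(R)\le C(R/r)^Dv(r)$ for $0<r\le R$.

\begin{assumption}[Ellipticity and laziness]\label{ass:ell}
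The $c_t$ are symmetric. They satisfy $C_0^{-1}\le c_t(x,y)\le C_0$ if $d(x,y)\le1$, and $c_t(x,y)=0$ otherwise.
\end{assumption}

These two assumptions are equivalent to the standing hypotheses for discrete-time walks in \cite[Theorem 1.8]{DHZ}. They give $\pi_t(x)\asymp1$, and $K_t(x,y)\ge\alpha$ for $d(x,y)\le1$ with some constant $\alpha\in(0,1)$.

\begin{assumption}[Time dependence]\label{ass:time}
One of the following holds.
\begin{enumerate}
\item[(Y)] (Young regime) There are $p\in[1,2)$ and $A<\infty$ with $[\pi]_{p;[t,2t+1]}\le A$ for all $t\ge0$.
\item[(M)] (Monotonicity) $\pi_t(x)\le\pi_{t+1}(x)$ for all $t$ and $x$.
\end{enumerate}
\end{assumption}

For $p=1$, condition (Y) is the hypothesis $\sup_t(a_{2t+1}-a_t)<\infty$ of \cite{DHZ}. We call $[s,t]$ \emph{short} if $t\le2s+1$.

\subsection{Main result: Harnack inequality and Gaussian bounds}
Let $X$ be the walk, $\PP_{s,x}$ its law given $X_s=x$, and $K_{s,t}=K_s\cdots K_{t-1}$. A function $u$ is \emph{caloric} on $[s,t]\times U$ if $u_r(x)=K_ru_{r+1}(x)$ for $s\le r<t$ and $x\in U$.

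\begin{theorem}[Harnack inequality]\label{thm:harnack}
Let Assumptions~\ref{ass:geo}--\ref{ass:time} hold and let $\vartheta\in(0,1)$. There is $C_\vartheta$ with the following property. Let $R\ge1$ and let $s<t<t_*$ satisfy
\[
\vartheta R^2\le t-s\le R^2/\vartheta,\qquad t_*-t\ge\vartheta R^2.
\]
If $u\ge0$ is caloric on $[s,t_*]\times B(x_0,2R)$, then
\[
u_t(y)\le C_\vartheta\,u_s(x)\qquad\text{for all }x,y\in B(x_0,R)\text{ with }d(x,y)\le t-s.
\]
\end{theorem}

As in \cite{DHZ}, Gaussian bounds are stated relative to the evolving measure
\[
\mu_{s,t}(y)=\sum_x\pi_s(x)K_{s,t}(x,y).
\]

\begin{theorem}[Gaussian bounds]\label{thm:gauss}
Let Assumptions~\ref{ass:geo}--\ref{ass:time} hold. For $s<t$ and $d(x,y)\le t-s$,
\begin{equation}\label{eq:gauss}
\frac{c\,\mu_{s,t}(y)}{v(\sqrt{t-s})}\,e^{-C\frac{d(x,y)^2}{t-s}}
\le K_{s,t}(x,y)\le
\frac{C\,\mu_{s,t}(y)}{v(\sqrt{t-s})}\,e^{-c\frac{d(x,y)^2}{t-s}}.
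\end{equation}
Moreover, $c\le\mu_{s,t}\le C$ if \textup{(Y)} holds with $p=1$, or if for some $\gamma\in(1/2,1]$
\begin{equation}\label{eq:holder}
\norm{\pi_{t'}-\pi_t}_\infty\le A\Big(\frac{t'-t}{t+1}\Big)^\gamma\qquad\text{for all }t\le t'\le2t+1.
\end{equation}
\end{theorem}

Condition \eqref{eq:holder} implies (Y) with $p=1/\gamma$.

\subsubsection{Proof strategy and main ideas}
Consider for the moment the continuous-time model $\pi\,\partial_tu+L_tu=0$, where $L_t$ is the weighted graph Laplacian. Testing with $u$ gives
\[
\sup_t\norm{u_t}^2+\int\E(u_t)\,\mathrm dt\lesssim\norm{u_0}^2+\sup_t\Big|\int_0^t(u_r^2,\mathrm d\pi_r)\Big|.
\]
Earlier works either use the sign of the last integral or bound it by the total variation of $\pi$. Read as a Young integral, it is at most a constant times $[\pi]_p\big(\sup\norm u+[u]_2\big)\sup\norm u$. Testing with increments of $u$ gives the complementary bound
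\[
[u]_2^2\lesssim\int\E(u_t)\,\mathrm dt+[\pi]_p^2\,\sup_t\norm{u_t}^2.
\]
The two estimates close where $[\pi]_p$ is small, and finitely many such intervals cover a dyadic one. The restriction $p<2$ is Young's condition $1/p+1/2>1$.

The remaining steps use only the energy estimate. They follow the methods of De Giorgi \cite{DG}, Moser \cite{Mos}, Davies \cite{Dav}, Krylov and Safonov \cite{KS}, and Fabes and Stroock \cite{FS}. One modification is needed for discrete time. In place of $\log u$ we use a sum of truncations at very sparse levels. Laziness prevents an edge from meeting two of these levels, so the gradients of the truncations are orthogonal.

\subsection{Main result: Sharpness of the Young regime}

\begin{theorem}\label{thm:sharp}
Let $\eta>0$, and let $\varphi\ge0$ be non-decreasing and unbounded. There are conductances on $\Z$ with $c_t(x,x+1)\in[1/2,2]$ and $c_t(x,x)\in[5,10]$ such that
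\[
[\pi]_{2;[0,t]}\le\eta\quad\text{and}\quad a_t\le\varphi(t)\qquad\text{for all }t,
\]
while the Harnack inequality fails. The upper and the lower bound in \eqref{eq:gauss} each fail as well, also if $\mu_{s,t}$ is replaced by $1$.
\end{theorem}

\subsection{Outlook}
We treat discrete time only. In Theorem~\ref{thm:sharp} the edge conductances oscillate with amplitude of order one. If they are regular too, a formal two-scale computation suggests a larger range of exponents, which we have not proved.

\begin{question}
Do Theorem~\ref{thm:harnack} and \eqref{eq:gauss} hold if $t\mapsto c_t\in\ell^\infty$ has bounded $p$-variation on dyadic intervals for some $p<4$?
\end{question}

\section{Elements of Young integration and auxiliary results}\label{sec:aux}

\subsection{Young's inequality}
We recall the discrete form of the estimate in \cite{You}.

\begin{lemma}\label{lem:young}
Let $p\in[1,2)$ and $i\le i'\le j'\le j$. For a sequence $(g_r)$ in $\ell^1$,
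\[
\Big|\sum_{r=i'}^{j'-1}(\pi_r-\pi_i,g_{r+1}-g_r)\Big|\le C_p\,[\pi]_{p;[i,j]}\,[g]_{2;[i,j]}.
\]
\end{lemma}
\begin{proof}
For a partition $i'=r_0<\dots<r_m=j'$ consider $\sum_l(\pi_{r_l}-\pi_i,g_{r_{l+1}}-g_{r_l})$. Deleting an interior point $r_l$ changes this sum by $(\pi_{r_l}-\pi_{r_{l-1}},g_{r_{l+1}}-g_{r_l})$. By the inequality of arithmetic and geometric means, one of these $m-1$ changes has modulus at most $(m-1)^{-1/p-1/2}[\pi]_p[g]_2$. Delete points one at a time, starting from the finest partition. The errors are summable, and the trivial partition contributes at most $[\pi]_p[g]_2$.
\end{proof}

\subsection{One step with an exponential weight}
Let $\psi:V\to\mathbb R$ be $\theta$-Lipschitz with $\theta\in[0,1]$. Put
\[
S_r=e^\psi K_re^{-\psi},\qquad \N(f)^2=\E(f)+\theta^2\norm f^2,\qquad\langle f,g\rangle_r=(\pi_r,fg),
\]
and let $\abs f_r^2=\langle f,f\rangle_r\asymp\norm f^2$.

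\begin{lemma}\label{lem:step}
For $f,g\in\ell^2$,
\begin{gather}
\abs{\langle f-S_rf,g\rangle_r}\le C\N(f)\N(g),\label{eq:form}\\
c\N(f)^2-C\theta^2\norm f^2\le\abs f_r^2-\abs{S_rf}_r^2\le C\N(f)^2.\label{eq:drop}
\end{gather}
\end{lemma}
\begin{proof}
Let $W=S_r-K_r$, so that $\norm{Wf}\le C\theta\norm f$ and
\[
\langle Wf,g\rangle_r=\sum_{x,y}c_r(x,y)\big(e^{\psi(x)-\psi(y)}-1\big)f(y)g(x).
\]
Write $e^a-1=\sinh a+(\cosh a-1)$ and antisymmetrize the first part in $x,y$. This gives
\[
\abs{\langle Wf,g\rangle_r}\le C\theta\big(\N(f)\norm g+\norm f\N(g)\big).
\]
Since $\langle f-K_rf,g\rangle_r$ is the Dirichlet form of $c_r$, \eqref{eq:form} follows. The upper bound in \eqref{eq:drop} comes from $\abs f_r^2-\abs{S_rf}_r^2\le2\langle f-S_rf,f\rangle_r$.

By laziness the self-adjoint operator $K_r$ has spectrum in $[2\alpha-1,1]$. Hence $\abs f_r^2-\abs{K_rf}_r^2\ge c\E(f)$ and $\N(K_rf)\le C\N(f)$. Expanding $\abs{K_rf+Wf}_r^2$, we find
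\[
\abs f_r^2-\abs{S_rf}_r^2\ge c\E(f)-C\theta\norm f\N(f),
\]
which implies the lower bound.
\end{proof}

\subsection{A Faber--Krahn inequality}

\begin{lemma}\label{lem:fk}
There is $\sigma_0>0$ such that, if $R\ge1$, $\sigma\le\sigma_0$ and $\abs{\operatorname{supp}f}\le\sigma v(R)$, then $\norm f^2\le C\sigma^{2/D}R^2\E(f)$.
\end{lemma}
\begin{proof}
Cover $V$ by balls of radius $r$ whose doubles have bounded overlap. The Poincar\'e inequality on each ball gives $\norm f^2\le Cr^2\E(f)+C\norm f_1^2/v(r)$. Use $\norm f_1^2\le\sigma v(R)\norm f^2$ and take $r=C'\sigma^{1/D}R\le R$ with $C'$ large to absorb the last term.
\end{proof}

\section{Proof: The energy estimate}\label{sec:energy}

A \emph{subsolution} on $[s,t]$ is a sequence $w_r\ge0$ with $w_r\le K_rw_{r+1}$ for $s\le r<t$. By Jensen's inequality, non-negative convex functions of a function caloric on $[s,t]\times V$ are subsolutions.

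\begin{theorem}\label{thm:energy}
Let Assumptions~\ref{ass:geo}--\ref{ass:time} hold and let $[s,t]$ be short. Let $w$ be a subsolution, let $\psi$ be $\theta$-Lipschitz with $\theta\le1$, and put $z_r=e^\psi w_r$. If $z_t\in\ell^2$, then
\begin{equation}\label{eq:energy}
\max_{s\le r\le t}\norm{z_r}^2+\sum_{r=s+1}^t\N(z_r)^2\le Ce^{C\theta^2(t-s)}\norm{z_t}^2.
\end{equation}
Under \textup{(Y)}, the square of the $2$-variation of $z$ in $\ell^2$ obeys the same bound.
\end{theorem}

\begin{proof}
We have $0\le z_r\le S_rz_{r+1}$. Define
\[
e_r=\N(z_{r+1})^2+\abs{S_rz_{r+1}}_r^2-\abs{z_r}_r^2,\qquad\Delta_r=\abs{z_{r+1}}_r^2-\abs{z_r}_r^2.
\]
Then $e_r\ge\N(z_{r+1})^2$, and \eqref{eq:drop} gives
\begin{equation}\label{eq:Delta}
ce_r-C\theta^2\norm{z_{r+1}}^2\le\Delta_r,\qquad\abs{\Delta_r}\le Ce_r.
\end{equation}
Under (M) this yields $\abs{z_r}_r^2+ce_r\le(1+C\theta^2)\abs{z_{r+1}}_{r+1}^2$, and \eqref{eq:energy} follows by iteration.

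Now assume (Y). The proof has four steps:
\begin{enumerate}
\item an increment estimate for solutions;
\item closing the estimates;
\item the increment estimate for subsolutions;
\item gluing.
\end{enumerate}
In the first three steps we assume
\begin{equation}\label{eq:small}
[\pi]_{p;[s,t]}\le\varepsilon_0,\qquad\theta^2(t-s)\le\varepsilon_0,
\end{equation}
with $\varepsilon_0\in(0,1)$ fixed in Step 2. Let $Y=\max_r\norm{z_r}$. For $[i,j]\subset[s,t]$ put
\[
\varepsilon_{ij}=[\pi]_{p;[i,j]},\qquad Z_{ij}=[z]_{2;[i,j]},\qquad\omega_{ij}=\sum_{r=i}^{j-1}e_r.
\]
Lemma~\ref{lem:young}, applied to $g_r=z_r^2$ and to $g_r=z_rf$, shows that for $i\le i'\le j'\le j$
\begin{align}
\Big|\abs{z_{j'}}_i^2-\abs{z_{i'}}_i^2-\sum_{r=i'}^{j'-1}\Delta_r\Big|&\le C\varepsilon_{ij}YZ_{ij},\label{eq:Y1}\\
\Big|\langle z_{j'}-z_{i'},f\rangle_i-\sum_{r=i'}^{j'-1}\langle z_{r+1}-z_r,f\rangle_r\Big|&\le C\varepsilon_{ij}\norm fZ_{ij}.\label{eq:Y2}
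\end{align}

\underline{Step 1 -- increments of solutions:} We claim that, if $z_r=S_rz_{r+1}$ for all $r$, then
\begin{equation}\label{eq:inc}
\norm{z_j-z_i}^2\le C\big(\omega_{ij}+\varepsilon_{ij}YZ_{ij}+\varepsilon_{ij}^2Y^2\big).
\end{equation}
Fix $i<j$ and choose $k\in[i+1,j]$ minimizing $\N(z_k)$. Then
\begin{equation}\label{eq:good}
(j-i)\N(z_k)^2\le\omega_{ij},\qquad\sum_{r=i}^{j-1}\N(z_{r+1})\N(z_k)\le\omega_{ij}.
\end{equation}
For $l\in\{i,j\}$ we use the identity
\begin{equation}\label{eq:polar}
\abs{z_l-z_k}_i^2=\abs{z_l}_i^2-\abs{z_k}_i^2-2\langle z_l-z_k,z_k\rangle_i.
\end{equation}
The difference of squares is estimated by \eqref{eq:Y1} and \eqref{eq:Delta}. The last term is estimated by \eqref{eq:Y2}, \eqref{eq:form} and \eqref{eq:good}. This gives
\begin{equation}\label{eq:half}
\abs{z_l-z_k}_i^2\le C\omega_{ij}+C\varepsilon_{ij}YZ_{ij},
\end{equation}
and \eqref{eq:inc} follows.

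\underline{Step 2 -- closing:} Let $z$ be a subsolution satisfying \eqref{eq:inc}, and abbreviate $\varepsilon=\varepsilon_{st}$, $Z=Z_{st}$, $\omega=\omega_{st}$. Along any partition of $[s,t]$ we have $\sum Z_{ij}^2\le Z^2$, and $\sum\varepsilon_{ij}^2\le\varepsilon^2$ because $p\le2$. Summing \eqref{eq:inc} gives $Z^2\le C(\omega+\varepsilon YZ+\varepsilon^2Y^2)$, hence
\begin{equation}\label{eq:Z}
Z^2\le C\omega+C\varepsilon^2Y^2.
\end{equation}
On the other hand, \eqref{eq:Y1} on $[i,t]$ and \eqref{eq:Delta} give
\[
\abs{z_i}_i^2+c\,\omega_{it}\le\abs{z_t}_i^2+C\theta^2(t-s)Y^2+C\varepsilon YZ.
\]
Take the maximum over $i$ and insert \eqref{eq:Z}. For $\varepsilon_0$ small, the terms containing $Y$ are absorbed, and
\begin{equation}\label{eq:closed}
Y^2+\omega+Z^2\le C\norm{z_t}^2.
\end{equation}
By Step 1, both \eqref{eq:Z} and \eqref{eq:closed} hold for solutions, on every subinterval of $[s,t]$.

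\underline{Step 3 -- increments of subsolutions:} We prove \eqref{eq:inc} in general, with $k$ as before. For $l=j$ the proof of \eqref{eq:half} is unchanged, since $z_k\ge0$ gives
\[
\langle z_{r+1}-z_r,z_k\rangle_r\ge\langle z_{r+1}-S_rz_{r+1},z_k\rangle_r\ge-C\N(z_{r+1})\N(z_k).
\]
For $l=i$ this inequality points the wrong way. We therefore compare with the solution $\tilde z_r=S_r\cdots S_{k-1}z_k$ on $[i,k]$, whose associated quantities we denote by $\tilde Y,\tilde Z,\tilde\omega$. By Step 2,
\[
\tilde Y\le C\norm{z_k}\le CY,\qquad\tilde Z\le C\tilde\omega^{1/2}+C\varepsilon_{ij}Y.
\]
Since $0\le z_i\le\tilde z_i$, we have $\abs{\tilde z_i-z_i}_i^2\le\abs{\tilde z_i}_i^2-\abs{z_i}_i^2$. Together with \eqref{eq:polar} for $\tilde z$, this gives
\[
\abs{z_i-z_k}_i^2\le4\big(\abs{\tilde z_i}_i^2-\abs{z_k}_i^2\big)+4\langle z_k-\tilde z_i,z_k\rangle_i+2\big(\abs{z_k}_i^2-\abs{z_i}_i^2\big).
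\]
By \eqref{eq:good}, $\theta^2(k-i)\tilde Y^2\le C\omega_{ij}$. Hence \eqref{eq:form} and \eqref{eq:Delta}--\eqref{eq:Y2} bound the three terms by
\begin{align*}
\abs{\tilde z_i}_i^2-\abs{z_k}_i^2&\le-c\tilde\omega+C\omega_{ij}+C\varepsilon_{ij}Y\tilde Z,\\
\langle z_k-\tilde z_i,z_k\rangle_i&\le C(\tilde\omega\,\omega_{ij})^{1/2}+C\varepsilon_{ij}Y\tilde Z,\\
\abs{z_k}_i^2-\abs{z_i}_i^2&\le C\omega_{ij}+C\varepsilon_{ij}YZ_{ij}.
\end{align*}
Insert the bound for $\tilde Z$ and absorb the terms containing $\tilde\omega^{1/2}$ into $-c\tilde\omega$. This proves \eqref{eq:inc}. By Step 2, \eqref{eq:closed} holds for all subsolutions.

\underline{Step 4 -- gluing:} We drop \eqref{eq:small}. Starting at $s$, take the longest interval satisfying \eqref{eq:small}, then one further step, and repeat. By superadditivity of $[\pi]_p^p$, this splits $[s,t]$ into at most $C(1+A^p+\theta^2(t-s))$ pieces. On a single step \eqref{eq:closed} holds because $S_r$ is bounded. Iterating \eqref{eq:closed} over the pieces completes the proof.
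\end{proof}

\section{Proof: The Harnack inequality}\label{sec:harnack}

In this section and the next, Assumptions~\ref{ass:geo}--\ref{ass:time} are in force.

\subsection{Smoothing and tail bounds}

\begin{lemma}\label{lem:smooth}
For all $s\le t$ we have $\norm{K_{s,t}f}_\infty\le Cv(\sqrt{t-s})^{-1/2}\norm f$.
\end{lemma}
\begin{proof}
We may assume $f\ge0$ and $s<t$. Since the $K_r$ contract $\ell^\infty$, we may replace $s$ by $\lfloor(s+t)/2\rfloor$ and assume that $[s,t]$ is short. Put $R^2=t-s$, normalize $\norm f^2=\epsilon v(R)$, and let
\[
w_r^k=(K_{r,t}f-1+2^{-k})_+.
\]
We construct times $t=t_0\ge t_1\ge\dots>s$ and put $Y_k=\norm{w_{t_k}^k}^2/v(R)$. By Theorem~\ref{thm:energy} with $\psi=0$,
\[
\max_{s\le r\le t_k}\norm{w_r^k}^2+\sum_{s<r\le t_k}\E(w_r^{k+1})\le CY_kv(R).
\]
So there is an integer $t_{k+1}$ with $0\le t_k-t_{k+1}\le2^{-k-1}R^2$ and
\[
\E(w_{t_{k+1}}^{k+1})\le C2^kR^{-2}Y_kv(R).
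\]
By Chebyshev's inequality, the support of $w_{t_{k+1}}^{k+1}$ has at most $C4^kY_kv(R)$ points. Lemma~\ref{lem:fk} gives $Y_{k+1}\le C^{k+1}Y_k^{1+2/D}$ as long as $C4^kY_k\le\sigma_0$. For suitable constants $q<1/4$ and $\epsilon>0$, induction yields $Y_k\le\epsilon q^k$. Hence $w_s^k\to0$, that is, $K_{s,t}f\le1$.
\end{proof}

\begin{lemma}\label{lem:tail}
For all $s<t$, $x\in V$ and $\rho\ge0$,
\[
\PP_{s,x}\Big(\max_{s\le r\le t}d(x,X_r)>\rho\Big)\le Ce^{-c\rho^2/(t-s)}.
\]
\end{lemma}
\begin{proof}
By the strong Markov property at the exit time from $B(x,\rho)$, it suffices to prove the bound without the maximum. Let $T=t-s$ and assume $\rho^2\ge T$. Put
\[
T_k=2^{-k}T,\quad s_k=s+\lfloor T_k\rfloor,\quad\rho_k=2^{-k/4}\rho,\quad q_k=\PP_{s,x}\big(d(x,X_{s_k})>\rho_k\big).
\]
Then $q_k=0$ once $T_k<1$. For $T_k\ge1$,
\[
q_k\le q_{k+1}+K_{s,s_{k+1}}h_k(x),\qquad h_k=1_{B(x,\rho_{k+1})}\,K_{s_{k+1},s_k}1_{B(x,\rho_k)^c}.
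\]
If $\rho_k-\rho_{k+1}\ge T_k$, then $h_k=0$. Otherwise apply Theorem~\ref{thm:energy} on the short interval $[s_{k+1},s_k]$, with $\psi=-\theta d(x,\cdot)$ and $\theta=\epsilon(\rho_k-\rho_{k+1})/T_k$. For a small constant $\epsilon$ we have $1/\theta\le C\rho_k$ and
\[
\norm{h_k}\le Ce^{\theta\rho_{k+1}+C\theta^2T_k}\,e^{-\theta\rho_k}v(\rho_k+1/\theta)^{1/2}\le Cv(\rho_k)^{1/2}e^{-c\rho_k^2/T_k}.
\]
Lemma~\ref{lem:smooth} and volume doubling now give $q_k-q_{k+1}\le Ce^{-c\rho_k^2/T_k}$, with a smaller $c$. Since $\rho_k^2/T_k=2^{k/2}\rho^2/T$, summation over $k$ proves the claim.
\end{proof}

\subsection{A growth lemma in discrete time}

\begin{lemma}\label{lem:growth}
For every $\beta\in(0,1)$ there is $\kappa_\beta>0$ with the following property. Let $R\ge4$ be an integer and $2R^2\le t-s\le9R^2$. Let $u$ be caloric on $[s,t]\times V$ with values in $[0,1]$. If $u\ge1/4$ on a proportion at least $\beta$ of $[t-R^2+1,t]\times B(x_0,R)$, then $u_s\ge\kappa_\beta$ on $B(x_0,3R)$.
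\end{lemma}
\begin{proof}
Fix $x\in B(x_0,3R)$. By Lemma~\ref{lem:tail} there is a constant $\Lambda$ such that, under $\PP_{s,x}$, the walk stays in $B=B(x_0,\Lambda R)$ up to time $t$ with probability at least $3/4$. Let $2B=B(x_0,2\Lambda R)$.

\underline{Step 1 -- sparse levels:} For neighbours $y,y'$ and $s\le r\le t-i$ we claim
\begin{equation}\label{eq:ratio}
u_r(y')\le\alpha^{-i}u_r(y)+(1-\alpha)^i.
\end{equation}
Indeed, with probability at least $1-(1-\alpha)^i$ the walk from $(r,y')$ holds at least once in $i$ steps, and then $X_{r+i}\in B(y,i)$. On the other hand, $u_r(y)\ge\alpha^i\max_{B(y,i)}u_{r+i}$.

Let $\delta_1=1/4$. Given $\delta_k$, choose $i_k$ with $(1-\alpha)^{i_k}\le\delta_k/4$ and put $\delta_{k+1}=\alpha^{i_k}\delta_k/4$. For an integer $M$ to be chosen, let $i_*=\max_{k\le M}i_k$ and
\[
w^k=(1-u/\delta_k)_+,\qquad b^k=\min(1,2w^k),\qquad F=\sum_{k=1}^Mb^k.
\]
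Then $F=0$ where $u\ge1/4$, and $F=M$ where $u\le\delta_M/2$.

Let $r\le t-i_*$ and suppose that $b_r^l$ is not constant on some edge, where $l\ge2$. Then $u_r<\delta_l$ at one endpoint. By \eqref{eq:ratio}, $u_r\le\delta_{l-1}/2$ at both endpoints, so $b_r^k=1$ there for all $k<l$. Thus at most one $b_r^k$ varies along each edge, and
\begin{equation}\label{eq:orth}
\E_{2B}(F_r)=\sum_k\E_{2B}(b_r^k)\le4\sum_k\E_{2B}(w_r^k).
\end{equation}

\underline{Step 2 -- energy:} Each $w^k$ is a subsolution bounded by $1$, and $[t-R^2,t]$ is short because $t\ge2R^2$. Theorem~\ref{thm:energy} with $\psi=-d(x_0,\cdot)/R$ gives
\[
\sum_{r=t-R^2+1}^t\E_{2B}(w_r^k)\le Cv(R),
\]
with $C$ independent of $k$. Call $r\in[t-R^2+1,t]$ \emph{good} if $u_r\ge1/4$ on a proportion at least $\beta/2$ of $B(x_0,R)$. There are at least $\beta R^2/2$ good times.

Suppose that $R^2\ge4i_*/\beta$. Then at least $\beta R^2/4$ good times satisfy $r\le t-i_*$. By \eqref{eq:orth}, one of them, say $n$, satisfies $\E_{2B}(F_n)\le C_\beta Mv(R)/R^2$. The function $F_n$ vanishes on a proportion at least $c\beta$ of $B$. With $U=\{y\in B:u_n(y)\le\delta_M/2\}$, the Poincar\'e inequality therefore gives
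\[
M^2\abs U\le\sum_BF_n^2\le C_\beta R^2\E_{2B}(F_n)\le C_\beta Mv(R).
\]

\underline{Step 3 -- conclusion:} Since $n-s\ge R^2$, Lemma~\ref{lem:smooth} yields $K_{s,n}1_U(x)\le C_\beta M^{-1/2}$. Fix $M=M(\beta)$ so that this is at most $1/4$. Then
\[
u_s(x)\ge\tfrac12\delta_M\,\PP_{s,x}(X_n\in B\setminus U)\ge\delta_M/4.
\]
If instead $R^2<4i_*/\beta$, pick any $(n,y)$ in the cylinder with $u_n(y)\ge1/4$. Since $d(x,y)\le4R\le n-s$, we get $u_s(x)\ge\alpha^{9R^2}/4$, which is bounded below in terms of $\beta$.
\end{proof}

\begin{cor}\label{cor:local}
There are $\kappa\in(0,1)$ and an integer $\Lambda\ge5$ such that the following holds for all integers $R\ge4$.
\begin{enumerate}
\item[(a)] Let $Q(r)=[n,n+r^2]\times B(x_0,r)$. If $u$ is caloric on $Q(\Lambda R)$, then $\osc_{Q(R)}u\le(1-\kappa)\osc_{Q(\Lambda R)}u$.
\item[(b)] Let $2R^2\le t-s\le9R^2$. If $u\ge0$ is caloric on $[s,t]\times B(x_0,\Lambda R)$, then $\min_{B(x_0,3R)}u_s\ge\kappa\min_{B(x_0,R)}u_t$.
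\end{enumerate}
\end{cor}
\begin{proof}
By Lemma~\ref{lem:tail} there is a constant $\tau\in(0,1)$ such that $K_{r,t}1_{B(x_0,R)}\ge1/4$ on $B(x_0,R/2)$ for $0\le t-r\le\tau R^2$. So $K_{\cdot,t}1_{B(x_0,R)}$ satisfies the hypothesis of Lemma~\ref{lem:growth} with a constant $\beta\le1/2$. Put $\kappa=\min(\kappa_\beta/2,1/4)$. Choose $\Lambda$ so that a walk started in $B(x_0,3R)$ leaves $B(x_0,\Lambda R-1)$ within $9R^2$ steps with probability at most $\kappa$.

For (b), normalize $\min_{B(x_0,R)}u_t=1$. Optional stopping gives $u_s\ge K_{s,t}1_{B(x_0,R)}-\kappa\ge\kappa$ on $B(x_0,3R)$.

For (a), normalize $0\le u\le1$ on $Q(\Lambda R)$ and put $t=n+3R^2$. Replacing $u$ by $1-u$ if necessary, we have $u\ge1/2$ on at least half of $[t-R^2+1,t]\times B(x_0,R)$. Let $\tilde u_r=K_{r,t}(u_t1_{B(x_0,\Lambda R)})$. By optional stopping, $\abs{u-\tilde u}\le\kappa$ on $[n,t]\times B(x_0,3R)$. Lemma~\ref{lem:growth} applies to $\tilde u$ for every $s\in[n,n+R^2]$, and so $u\ge\kappa$ on $Q(R)$.
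\end{proof}

\subsection{Proof of Theorem~\ref{thm:harnack}}
Constants may now depend on $\vartheta$. A geodesic from $x$ to $y$ lies in $B(x_0,2R)$, so $u_s(x)\ge\alpha^{t-s}u_t(y)$. We may thus assume that $R$ is large. Let $\nu=\log_2(1/\kappa)$ and $\rho_*=\lfloor\sigma R\rfloor$, where $\sigma>0$ is small depending on $\vartheta$.

\underline{Step 1 -- spreading positivity:} Let $t\le n\le t+\vartheta R^2$ and $y'\in B(x_0,3R/2)$. We claim that for integers $0\le\rho\le\rho_*$
\begin{equation}\label{eq:spread}
u_s(x)\ge c\Big(\frac{\rho+1}R\Big)^\nu\min_{B(y',\rho)}u_n.
\end{equation}
Going back four steps in time enlarges the radius to $\rho+4$ at the cost of a factor $\alpha^4$. Next apply Corollary~\ref{cor:local}(b) with the radii $r=2^l(\rho+4)<\rho_*$ and durations $2r^2$. This reaches the radius $\rho_*$, takes time at most $3\rho_*^2$, and costs at most $\log_2(R/(\rho+1))$ factors $\kappa$.

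The time left until $s$ lies between $\vartheta R^2/2$ and $2R^2/\vartheta$. Split it into $m$ intervals with lengths between $2\rho_*^2$ and $4\rho_*^2$. Then $m\le C$, and $2m\rho_*\ge3R$ if $\sigma$ is small. On each interval, Corollary~\ref{cor:local}(b) allows us to move the centre of the ball by up to $2\rho_*$ at the cost of a factor $\kappa$. We move it from $y'$ through $x_0$ to $x$. All balls of radius $\Lambda\rho_*$ used here lie in $B(x_0,2R)$, so \eqref{eq:spread} follows.

\underline{Step 2 -- a maximal point:} For $(n,y')$ as in Step 1 put
\[
\ell(n,y')=\min\big(3R/2-d(x_0,y'),\ (t+\vartheta R^2-n)^{1/2}\big)\le R.
\]
Let $(n_0,y_0)$ maximize $(1+\ell)^\nu u$, and let $\ell_0$ and $M_0$ be the values of $\ell$ and $u$ there. On the cylinder $Q(\ell_0/2)$ based at $(n_0,y_0)$ we have $\ell\ge\ell_0/2$, hence $u\le2^\nu M_0$.

Fix $l$ with $(1-\kappa)^l2^\nu\le1/2$ and put $\sigma'=\min(\sigma,\Lambda^{-l}/2)$. Let $\rho=\lfloor\sigma'\ell_0\rfloor$ if this is at least $4$, and $\rho=0$ otherwise. In the first case $l$ applications of Corollary~\ref{cor:local}(a) give $u_{n_0}\ge M_0/2$ on $B(y_0,\rho)$. In the second case this is trivial. In both cases $\rho+1\ge c(1+\ell_0)$, so \eqref{eq:spread} yields
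\[
(1+\ell(t,y))^\nu u_t(y)\le(1+\ell_0)^\nu M_0\le CR^\nu u_s(x).
\]
Since $\ell(t,y)\ge cR$, the theorem follows.\qed

\section{Proof: Gaussian bounds}\label{sec:gauss}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Fix $y$ and $t$, and put $u_r=K_{r,t}(\cdot,y)$ and $m(r)=\norm{u_r}_1\asymp\mu_{r,t}(y)$. Let $T=t-s$ and $r_k=t-\lfloor2^{-k}T\rfloor$, for $k$ up to the first index with $r_k=t$.

\underline{Step 1 -- on-diagonal bound:} Let $h=t-r\ge4$ and $r'=t-\lfloor h/2\rfloor$. Theorem~\ref{thm:harnack} with $R=\sqrt h$ and $\vartheta=1/4$ gives $u_{r'}(x')\le Cu_r(x)$ whenever $d(x,x')\le\sqrt h$. Summing, and using $\norm{u_r}_\infty\le\norm{u_{r'}}_\infty$, we get
\begin{equation}\label{eq:diag}
m(r')\le Cm(r),\qquad\norm{u_r}_\infty\le Cm(r)/v(\sqrt{t-r}).
\end{equation}
For $h<4$ these bounds are immediate from laziness. Consequently
\[
\norm{u_{r_k}}_\infty\le C^km(r_1)/v(\sqrt T)\qquad\text{for }k\ge1.
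\]

\underline{Step 2 -- upper bound:} Let $d=d(x,y)\ge\sqrt T$. If the walk goes from $(s,x)$ to $(t,y)$, then $d(X_{r_{k-1}},X_{r_k})>2^{-k/4}d/6$ for some $k\ge1$, because $\sum_{k\ge1}2^{-k/4}<6$. By the Markov property at time $r_k$ and Lemma~\ref{lem:tail},
\[
u_s(x)\le\sum_{k\ge1}Ce^{-c2^{k/2}d^2/T}\norm{u_{r_k}}_\infty\le\frac{Cm(r_1)}{v(\sqrt T)}\,e^{-cd^2/T}.
\]
For $d\le\sqrt T$ the same bound follows from $\norm{u_s}_\infty\le\norm{u_{r_1}}_\infty$. Summing over $x$ and using \eqref{eq:diag}, we find
\begin{equation}\label{eq:mm}
m(s)\asymp m(r_1).
\end{equation}
This proves the upper bound in \eqref{eq:gauss}.

\underline{Step 3 -- lower bound:} By the upper bound on $[r_1,t]$, half of the mass of $u_{r_1}$ lies in $B(y,C\sqrt T)$. By \eqref{eq:mm}, this ball contains a point $x'$ with
\begin{equation}\label{eq:xprime}
1\ge u_{r_1}(x')\ge c\,m(s)/v(\sqrt T).
\end{equation}
Let $d'=d(x,x')\le d+C\sqrt T$. Suppose first that $T\ge128$ and $d'\le T/100$. Put $n=\max(1,\lceil d'^2/T\rceil)$, so that $T/n\ge64$. Split $[s,r_1]$ into $n$ intervals with lengths between $T/(4n)$ and $T/n$. Split a geodesic from $x$ to $x'$ into $n$ pieces of length at most $R=2\sqrt{T/n}\le T/(4n)$. Theorem~\ref{thm:harnack} with $\vartheta=1/16$ applies to each link. Hence $u_s(x)\ge C^{-n}u_{r_1}(x')$, which is the lower bound.

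In the remaining cases $T\le C$ or $d\ge T/200$. Then $u_s(x)\ge\alpha^T\ge ce^{-Cd^2/T}$, and $m(s)/v(\sqrt T)\le C$ by \eqref{eq:xprime}.

\underline{Step 4 -- the reference measure:} Assume (Y). For $k\ge1$ the interval $[i,j]=[r_k,r_{k+1}]$ is short. Reversibility gives $(\pi_r,u_{r+1}-u_r)=0$, so
\[
\mu_{j,t}(y)-\mu_{i,t}(y)=(\pi_j-\pi_i,u_j)-\sum_{r=i}^{j-1}(\pi_r-\pi_i,u_{r+1}-u_r).
\]
Let $h=j-i$ and $\psi=d(y,\cdot)/\sqrt h$, and note that $h-1\le t-j\le h$. By Cauchy--Schwarz and by Step 2, respectively,
\[
\norm f_1\le Cv(\sqrt h)^{1/2}\norm{e^\psi f},\qquad\norm{e^\psi u_j}\le Cv(\sqrt h)^{-1/2}m(j).
\]
By Theorem~\ref{thm:energy}, the $2$-variation of $u$ in $\ell^1$ on $[i,j]$ is therefore at most $Cm(j)$. Lemma~\ref{lem:young} gives
\[
\abs{\mu_{j,t}(y)-\mu_{i,t}(y)}\le C[\pi]_{p;[i,j]}\,\mu_{j,t}(y).
\]
Consecutive values $\mu_{r_k,t}(y)$ are comparable by \eqref{eq:mm}, and $\mu_{t,t}=\pi_t\asymp1$. Thus
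\[
\abs{\log\mu_{s,t}(y)}\le C+C\sum_{k\ge1}[\pi]_{p;[r_k,r_{k+1}]}.
\]
For $p=1$ the sum is at most $A$. Under \eqref{eq:holder}, with $p=1/\gamma$, its $k$-th term is at most $C2^{-k\gamma}$.
\end{proof}

\section{Proof: Sharpness of the Young regime}\label{sec:sharp}

A travelling wave in the coefficients can produce a drift. This mechanism underlies the examples in \cite{ABGK,HK,CS,DHZ}. To reach $p=2$ we superpose many waves, added one at a time at increasing frequencies in the manner of Nash \cite{Nas}. Each wave has size $\delta$ and contributes a drift of order $\delta$. The waves add up like a stopped random walk, so about $\delta^{-2}$ of them fit within the ellipticity bounds.

\subsection{A continuum model}

\begin{lemma}\label{lem:waves}
Let $B\ge1$ and $\eta\in(0,1)$. There are smooth functions $\varrho,\phi,J$ of $(\tau,\xi)\in[0,1]\times\mathbb R/\Z$ and a smooth function $b(\tau)$ such that
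\begin{gather*}
\varrho\,(\partial_\tau\phi+b)=\partial_\xi J,\qquad\abs\phi,\ \abs{\partial_\xi\phi},\ \abs J\le\tfrac14,\qquad\int_0^1b\,\mathrm d\tau\ge B,\\
\abs{\varrho-1}\le\eta,\qquad\abs{\varrho(\tau,\xi)-\varrho(\tau',\xi)}\le\eta\abs{\tau-\tau'}^{1/2}.
\end{gather*}
\end{lemma}
\begin{proof}
Let $\eta'=\eta/10$. Choose $\delta\le1/16$ so small that $S=\lfloor\delta^{-2}/1000\rfloor$ satisfies $\eta'\delta S/5\ge B+1$. We choose $\lambda_1,\dots,\lambda_S\in2\pi\mathbb N$ successively, all multiples of $\lambda_1$, with $\lambda_{k+1}\ge2\lambda_k$. The symbol $o(1)$ denotes a term that is uniformly as small as we wish once $\lambda_1$ is large and each $\lambda_k$ is large in terms of its predecessors.

Let $\chi:\mathbb C\to[0,1]$ be smooth, with $\chi(\zeta)=1$ for $\abs\zeta\le1/16$ and $\chi(\zeta)=0$ for $\abs\zeta\ge1/8$. Put $\Theta_k=\lambda_k\xi+\lambda_k^2\tau$, $\zeta_0=0$, and
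\begin{gather*}
\chi_k=\chi(\zeta_{k-1}),\qquad\zeta_k=\zeta_{k-1}+\delta\chi_ke^{\mathrm i\Theta_k},\\
\phi=\sum_{k=1}^S\frac\delta{\lambda_k}\chi_k\sin\Theta_k,\qquad\varrho=1-\eta'\sum_{k=1}^S\frac{\cos\Theta_k}{\lambda_k}.
\end{gather*}
Note that $\chi_k$ does not depend on $\lambda_k,\dots,\lambda_S$, and that $\abs{\zeta_k}\le3/16$. The bounds on $\varrho$ follow from $\sum_k\min(2/\lambda_k,\lambda_kh)\le6\sqrt h$. Moreover $\phi=o(1)$ and $\partial_\xi\phi=\operatorname{Re}\zeta_S+o(1)$.

By the Riemann--Lebesgue lemma, $\iint\abs{\zeta_k}^2\le\iint\abs{\zeta_{k-1}}^2+\delta^2+o(1)$. Hence $\iint\abs{\zeta_k}^2\le1/512$ for all $k\le S$. Chebyshev's inequality gives $\iint\chi_k\ge1/2$, and therefore
\begin{equation}\label{eq:active}
\iint\chi_k\cos^2\Theta_k\ge\tfrac15.
\end{equation}

Next, $\partial_\tau\phi=\sum_k\delta\lambda_k\chi_k\cos\Theta_k+o(1)$. Let $G_k=\delta\chi_k\big(1-\eta'\sum_{j<k}\lambda_j^{-1}\cos\Theta_j\big)$. Then
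\[
\varrho\,\delta\lambda_k\chi_k\cos\Theta_k=G_k\lambda_k\cos\Theta_k-\eta'\delta\chi_k\cos^2\Theta_k+o(1),
\]
and
\[
G_k\lambda_k\cos\Theta_k=\partial_\xi\big(G_k\sin\Theta_k+\lambda_k^{-1}\partial_\xi G_k\cos\Theta_k\big)-\lambda_k^{-1}\partial_\xi^2G_k\cos\Theta_k.
\]
Summing over $k$ gives $\varrho\,\partial_\tau\phi=\partial_\xi J_0-g$, where $J_0$ and $g$ are smooth, $2\pi/\lambda_1$-periodic in $\xi$, and
\[
J_0=\operatorname{Im}\zeta_S+o(1),\qquad g=\eta'\delta\sum_k\chi_k\cos^2\Theta_k+o(1).
\]
Put $b=\int_0^1g\,\mathrm d\xi$. By \eqref{eq:active}, $\int_0^1b\ge B$. Since $\int_0^1\varrho\,\mathrm d\xi=1$, the function $\varrho b-g$ has mean zero over each period. It is bounded by $C(\delta S+1)$, so $J_1=\int_0^\xi(\varrho b-g)$ is periodic and $J_1=o(1)$. Take $J=J_0+J_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\underline{Step 1 -- one block:} Apply Lemma~\ref{lem:waves} with $B\ge7$ and a parameter $\eta\le1/10$. Let $R$ be a large integer and $N=10R^2$. Now $o(1)$ refers to $R\to\infty$, uniformly in $n$ and $x$. For $0\le n\le N$ and $x\in\Z$ put
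\[
\pi_n(x)=10\varrho\Big(\frac nN,\frac xR\Big),\qquad U_n(x)=\frac xR+\phi\Big(\frac nN,\frac xR\Big)+\frac1N\sum_{j<n}b_j,
\]
where $b_n$ is determined by $\sum_{x=1}^R\pi_n(x)(U_{n+1}(x)-U_n(x))=0$. Riemann sums give $b_n=b(n/N)+o(1)$, and hence
\[
R^2\pi_n(x)\big(U_{n+1}(x)-U_n(x)\big)=\partial_\xi J(n/N,x/R)+o(1).
\]
Define the flux $F_n$ by $RF_n(0)=1-J(n/N,0)$ and
\[
F_n(x)-F_n(x-1)=-\pi_n(x)\big(U_{n+1}(x)-U_n(x)\big).
\]
By the choice of $b_n$ it is $R$-periodic, and $RF_n(x)=1-J(n/N,x/R)+o(1)$. For $n<N$ set
\[
c_n(x,x+1)=\frac{F_n(x)}{U_{n+1}(x+1)-U_{n+1}(x)}=\frac{1-J}{1+\partial_\xi\phi}\Big(\frac nN,\frac xR\Big)+o(1),
\]
and $c_n(x,x)=\pi_n(x)-c_n(x,x+1)-c_n(x,x-1)$. For large $R$ these $R$-periodic conductances lie in $[1/2,2]$ and $[5,10]$, respectively.

By construction $U_n=K_nU_{n+1}$. So $U_n(X_n)$ is a martingale, and its increments are at most $3/R$ for large $R$. Thus $U_N(X_N)-U_0(X_0)$ has variance at most $90$, while
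\[
U_N(X_N)-U_0(X_0)\ge\frac{X_N-X_0}R+B-1.
\]
By Chebyshev's inequality, for every starting point $x$,
\begin{equation}\label{eq:drift}
\PP_{0,x}\big(X_N-x\ge-BR/2\big)\le\frac{90}{(B/2-1)^2}.
\end{equation}

\underline{Step 2 -- assembling the blocks:} For $j\ge7$ take such a block with $B=j$, parameter $\eta_j=2^{-j}\min(\eta,1)/30$ and period $R_j$. Place it at the times $s_j\le r<t_j=s_j+10R_j^2$, where $s_{j+1}\ge t_j+R_j^2$. At all other times let $c_r(x,x+1)=1$ and $c_r(x,x)=8$, so that $\pi_r=10$.

Block $j$, including the jumps at its two ends, contributes at most $30\eta_j$ to the $2$-variation of $\pi$. The total is therefore at most $\eta$. Each block contributes a finite amount to \eqref{eq:a}, independent of its position. Choosing the $s_j$ late enough ensures $a_t\le\varphi(t)$ for all $t$.

\underline{Step 3 -- failure of the estimates:} By periodicity, the sum of $\mu_{s_j,t_j}$ over any $R_j$ consecutive sites equals that of $\pi_{s_j}$, so it lies in $[9R_j,11R_j]$. The upper bound in \eqref{eq:gauss} would thus imply $\PP_{s_j,0}(\abs{X_{t_j}}\ge jR_j/2)\to0$. The lower bound would imply $\PP_{s_j,0}(0\le X_{t_j}<R_j)\ge c$. Each of these contradicts \eqref{eq:drift}, and the same holds with $1$ in place of $\mu_{s_j,t_j}$.

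Finally, let $u_r(x)=\PP_{r,x}(X_{t_j+R_j^2}\ge0)$, which is caloric on $[s_j,t_j+R_j^2]\times\Z$. After time $t_j$ the walk is symmetric for $R_j^2$ steps, so $u_{t_j}(0)\ge1/2$. By \eqref{eq:drift} and Chebyshev's inequality for these last steps, $u_{s_j}(0)\le Cj^{-2}$. Hence the Harnack inequality fails for $\vartheta=1/10$.\qed

\section{Examples}\label{sec:examples}

Both examples live on $\Z^d$ and satisfy \eqref{eq:holder} for a given $\gamma\in(1/2,1)$. By Theorem~\ref{thm:gauss} their kernels obey two-sided Gaussian bounds with prefactor $(t-s)^{-d/2}$. In particular, the expected number of returns is finite exactly when $d\ge3$.

\begin{example}[Decaying perturbations]
Choose $c_t(x,y)\in[1,2]$ for neighbours and $\sigma_t(x)\in[-1,1]$, both arbitrarily. Choose the loops so that
\[
\pi_t(x)=4d+2+\sigma_t(x)(t+1)^{-\gamma}.
\]
Then \eqref{eq:holder} holds with $A=2$. If $\sigma_t(x)$ alternates between $1$ and $-1$ in time, then $a_t\asymp t^{1-\gamma}$. So every growth exponent in $(0,1/2)$ occurs within the Young regime, whereas the hypothesis of \cite[Proposition 1.11]{DHZ} forces $a_t=O(\log t)$.
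\end{example}

\begin{example}[Persistent oscillations]
For arbitrary phases $\omega_{k,e}$, give each edge or loop $e$ the conductance
\[
c_t(e)=\exp\Big(\sum_{k\ge0}2^{-\gamma k}\sin\big(2^k\log(t+1)+\omega_{k,e}\big)\Big).
\]
The exponent is a $\gamma$-H\"older function of $\log(t+1)$, uniformly in $e$, which gives \eqref{eq:holder}. Here the environment need not converge as $t\to\infty$.
\end{example}

\end{document}
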